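\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\allowdisplaybreaks
\numberwithin{equation}{section}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand\bR{\mathbb{R}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\bH{\mathbb{H}}
\newcommand\bI{\mathbb{I}}
\newcommand\bU{\mathbb{U}}
\newcommand\bX{\mathbb{X}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cF{\mathcal{F}}
\newcommand\cK{\mathcal{K}}
\newcommand\cL{\mathcal{L}}
\newcommand\cM{\mathcal{M}}
\newcommand\cP{\mathcal{P}}
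\newcommand\cZ{\mathcal{Z}}
\newcommand\fP{\mathfrak{P}}
\newcommand\fQ{\mathfrak{Q}}
\newcommand\fR{\mathfrak{R}}
\newcommand\jet{\mathbf{j}}
\newcommand\eps{\varepsilon}

\begin{document}

\title[Degenerate integro-differential equations]
{On the Sharp Loss of Derivatives in Degenerate Stochastic
Integro-Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Stochastic integro-differential equation, degenerate parabolicity,
Bessel potential spaces, loss of derivatives}
\subjclass[2020]{Primary 60H15, 60H20, 45K05; Secondary 35B65, 42B25}

\begin{abstract}
Degenerate linear stochastic integro-differential equations in $\bR^d$ are solved
in the Bessel potential spaces $H^m_p$, $p\geq2$, with the least possible number
of derivatives on the free term of the Poisson integral. For $p>2$ the theorem of
Gy\"ongy and Wu requires $m+2$ derivatives. We show that if the jump sizes are
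integrable to the power $\gamma\in(0,2]$, then the exact threshold is
$m+\max\{\frac\gamma2,\frac{\gamma d}{d+\gamma}(1-\frac1p)\}$. The threshold
itself is sufficient if and only if $p(d-\gamma)\neq2d$.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the Cauchy problem
\begin{align}
du_t={}&(\cA_tu_t+f_t)\,dt+(\cM^r_tu_t+g^r_t)\,dw^r_t
+\int_Z\big(I^{\eta_{t,z}}u_{t-}+h_t(z)\big)\,\tilde\pi(dz,dt),   \label{eq}\\
u_0={}&\psi                                                        \label{ini}
\end{align}
for a random function $u_t(x)$ on $[0,T]\times\bR^d$. The noise lives on a
stochastic basis $(\Omega,\cF,P,(\cF_t))$ satisfying the usual conditions.
It consists of independent $\cF_t$-Wiener processes $w^1,w^2,\dots$ and an
$\cF_t$-Poisson random measure $\pi$ with intensity $\mu(dz)dt$, and
$\tilde\pi=\pi-\mu(dz)dt$. Repeated indices are summed. For a vector field
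$\zeta$ on $\bR^d$ we put
$$
T^\zeta v(x)=v(x+\zeta(x)),\qquad I^\zeta v=T^\zeta v-v,\qquad
J^\zeta v=I^\zeta v-\zeta^iD_iv .
$$
The operators in \eqref{eq} are
\begin{gather*}
\cA_t=\cL_t+\int_ZJ^{\xi_{t,z}}\,\nu(dz)+\int_ZJ^{\eta_{t,z}}\,\mu(dz),\\
\cL_t=a^{ij}_tD_{ij}+b^i_tD_i+c_t,\qquad \cM^r_t=\sigma^{ir}_tD_i+\beta^r_t .
\end{gather*}
Here $\mu,\nu$ are $\sigma$-finite measures on a countably generated measurable
space $(Z,\cZ)$, and all coefficients may depend on $(\omega,t,x)$.

We assume only that $2a-\sigma\sigma^*\geq0$. The equation then need not have any
smoothing effect, and the solution is in general less regular than $g$ and $h$.
Gy\"ongy and Wu \cite{GW} obtained a solution in $H^m_p$, $p\geq2$, when $f$ has
$m$ derivatives, $g$ has $m+1$, and $h$ has $m+1$ for $p=2$ and $m+2$ for $p>2$.
We determine how many derivatives $h$ really needs. Theorems \ref{thm main} and
\ref{thm sharp} show that if the $\gamma$-th power of the size of $\eta$ is
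$\mu$-integrable, then the threshold is $m+\kappa_*$, where
\begin{equation}                                                   \label{kappa}
\kappa_*=\max\Big\{\frac\gamma2,\ \frac{\gamma d}{d+\gamma}\Big(1-\frac1p\Big)\Big\}.
\end{equation}
The threshold is attained except when $p(d-\gamma)=2d$. The setting of \cite{GW}
is $\gamma=2$. There two additional derivatives are never needed, and one
is enough if and only if $d\leq2$ or $p<2d/(d-2)$.

Theorem \ref{thm main} also relaxes some conditions of \cite{GW} on $\xi$ and
$\eta$, and for non-integer $m$ it gives strongly cadlag paths in $H^m_p$ itself.
In one respect it asks for more: if $m>2$, we use one more derivative of $\eta$
than is stated in \cite{GW}. Proposition \ref{prop eta} shows that the estimate
of \cite{GW} is false without it. Statements and numbering from \cite{GW} refer to
the arXiv version of July 2019.

The origin of the loss is easiest to see when $\eta=\eta(z)$ does not depend on
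$(\omega,t,x)$. A random translation then removes $I^\eta$ and $J^\eta$ from the
equation and creates a drift of the form
$$
\int_Z\big(h(x-\eta(z),z)-h(x,z)\big)\,\mu(dz).
$$
Our main analytic result, Theorem \ref{thm key}, is a sharp $L_p$-bound for such
integrals with $x$-dependent jumps. We prove it by decomposing $h$ into
frequencies and the dual function into martingale differences. We then arrange
It\^o's formula so that this bound controls every term containing $h$. The a priori
estimates come out directly for every $p\geq2$, without interpolation in $p$.
The remaining steps follow the scheme of \cite{GW}: regularisation, weak limits and
interpolation in $m$.

For equations without jumps, the degenerate $L_p$-theory is due to Krylov and
Rozovskii \cite{KR}, Gy\"ongy and Krylov \cite{GK}, and Gerencs\'er, Gy\"ongy and
Krylov \cite{GGK}. Deterministic integro-differential equations are treated in
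\cite{DGW}. The $L_2$-theory of \eqref{eq} was developed by Dareiotis \cite{Da} and
by Leahy and Mikulevi\v cius \cite{LM}. For $p=2$ we have $\kappa_*=\gamma/2$, and
the credit for sufficient conditions of this kind in $L_2$ belongs to these two
papers. The later works \cite{DGG}, \cite{GG} give $L_p$- and Sobolev estimates for
the filtering equations of jump diffusions, which have no free terms. For $p>2$ we
know of no improvement of the condition of \cite{GW} on $h$. The change of regime in
\eqref{kappa} has a classical counterpart. The first entry of the maximum is the
larger one when $p/(p-1)>2d/(d+\gamma)$, which is the range in Stein's square
function characterisation of potentials of order $\gamma/2$ \cite{St}. See also
\cite{BBL} for the failure of square function estimates for jump processes at
exponents below $2$.

We end the introduction with notation. We write $p'=p/(p-1)$,
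$(u,v)=\int_{\bR^d}uv\,dx$ (also for the duality of distributions), and $\bI$ for
identity matrices. If $\alpha$ is a list of $k$ indices from $\{1,\dots,d\}$, then
$D_\alpha$ is the corresponding derivative, and $D^kv$ is the Euclidean vector of
all $D_\alpha v$. Put $\cL_r=L_r(Z,\mu)$ and $\cL_{p,2}=\cL_p\cap\cL_2$, with the
maximum of the two norms. For $Y=\bR,l_2,\cL_r,\cL_{p,2}$ let $W^k_p(Y)$ be the
Sobolev space of $Y$-valued functions on $\bR^d$, and let
$H^s_p(Y)=\Lambda^{-s}L_p(Y)$, where $\Lambda=(1-\Delta)^{1/2}$. These $Y$ are UMD
spaces, so $H^k_p(Y)=W^k_p(Y)$ for integers $k\geq0$, and the $H^s_p(Y)$ form a
complex interpolation scale \cite[Section 5.6]{HNVW}. The predictable
$\sigma$-algebra is $\cP$, and
$\bH^s_p(Y)=L_p(\Omega\times[0,T],\cP;H^s_p(Y))$. We omit $Y$ when it is Euclidean.
The letter $N$ denotes constants which depend only on the fixed parameters
$d,m,p,q,\gamma,\kappa,T,K$ introduced below.

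\section{Formulation of the results}

Fix $K\geq1$, $m\geq0$, $p\in[2,\infty)$, $\gamma\in(0,2]$ and $\kappa\geq0$, and
set $\bar m=\lceil m\rceil$. Let $\bar\xi,\bar\eta:Z\to[0,K]$ be measurable
functions with
\begin{equation}                                                   \label{moments}
\int_Z\bar\xi^2\,d\nu\leq K,\qquad \int_Z\bar\eta^\gamma\,d\mu\leq K .
\end{equation}
In particular $\int\bar\eta^2d\mu\leq N$. The coefficients of $\cL$ and $\cM$ are
$\cP\otimes\cB(\bR^d)$-measurable, and $\xi,\eta$ are
$\cP\otimes\cB(\bR^d)\otimes\cZ$-measurable. Derivatives are generalised
derivatives in $x$, and ``up to order $k$'' includes order zero.

\begin{assumption}                                                 \label{as L}
The constant $K$ bounds the derivatives of $a$ up to order $\max(\bar m,2)$, of $b$
up to order $\max(\bar m,1)$, of $c$ up to order $\bar m$, and of the $l_2$-valued
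functions $\sigma^i$ and $\beta$ up to order $\bar m+1$. The matrix
$(2a^{ij}-\sigma^{ir}\sigma^{jr})$ is symmetric and non-negative definite.
\end{assumption}

\begin{assumption}                                                 \label{as xi}
The derivatives of $\xi_{t,z}$ up to order $\max(\bar m,2)$ are bounded by
$\bar\xi(z)$, and $|\det(\bI+D\xi)|\geq1/K$.
\end{assumption}

\begin{assumption}                                                 \label{as eta}
The derivatives of $\eta_{t,z}$ up to order $\max(\bar m+1,2)$ are bounded by
$\bar\eta(z)$, and $|\det(\bI+D\eta)|\geq1/K$.
\end{assumption}

\begin{assumption}                                                 \label{as data}
The initial value $\psi$ is $\cF_0$-measurable and $H^m_p$-valued. The processes
$f,g,h$ are predictable with values in $H^m_p$, $H^{m+1}_p(l_2)$ and
$H^{m+\kappa}_p(\cL_{p,2})$, and $\cK_m(T)<\infty$ almost surely, where
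$$
\cK_s^p(t)=\int_0^t\Big(|f_r|^p_{H^s_p}+|g_r|^p_{H^{s+1}_p(l_2)}
+|h_r|^p_{H^{s+\kappa}_p(\cL_{p,2})}\Big)\,dr .
$$
\end{assumption}

By Lemma \ref{lem TIJ} below, $\cA_t$ is bounded from $W^1_p$ to $H^{-1}_p$. Hence
the next definition makes sense. Under the assumptions of \cite{GW} it agrees with
the one given there.

\begin{definition}
A \emph{generalised solution} of \eqref{eq}--\eqref{ini} is an adapted $L_p$-valued
cadlag process $u$ such that $u\in L_p([0,T],W^1_p)$ almost surely and, for each
$\varphi\in C_0^\infty$, almost surely for all $t\in[0,T]$
\begin{align}
(u_t,\varphi)={}&(\psi,\varphi)+\int_0^t(\cA_su_s+f_s,\varphi)\,ds
+\int_0^t(\cM^r_su_s+g^r_s,\varphi)\,dw^r_s                        \nonumber\\
&+\int_0^t\int_Z(I^{\eta_{s,z}}u_{s-}+h_s(z),\varphi)\,\tilde\pi(dz,ds). \label{weak}
\end{align}
\end{definition}

\begin{definition}
With $\kappa_*$ from \eqref{kappa}, the number $\kappa$ is \emph{admissible} if
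$\kappa>\kappa_*$, or if $\kappa=\kappa_*$ and $p(d-\gamma)\neq2d$.
\end{definition}

\begin{theorem}                                                    \label{thm main}
Let $\kappa$ be admissible and let Assumptions \ref{as L}--\ref{as data} hold.
Then \eqref{eq}--\eqref{ini} has at most one generalised solution. If $m\geq1$, a
generalised solution $u$ exists, and
\begin{equation}                                                   \label{est main}
E\sup_{t\leq T}|u_t|^q_{H^s_p}\leq N\big(E|\psi|^q_{H^s_p}+E\cK^q_s(T)\big),
\qquad s\in[0,m],\ q\in(0,p],
\end{equation}
with $N=N(d,m,p,q,\gamma,\kappa,T,K)$. The process $u$ is weakly cadlag in $H^m_p$
and strongly cadlag in $H^s_p$ for $s<m$. If $m$ is not an integer, it is strongly
cadlag in $H^m_p$.
\end{theorem}

The condition on $\kappa$ cannot be weakened, even for constant coefficients.

\begin{theorem}                                                    \label{thm sharp}
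Let $m\geq1$ and suppose that $\kappa\geq0$ is not admissible. Then there are
\begin{enumerate}[\rm(a)]
\item a countable set $Z$, a measure $\mu$ on it, and $\eta:Z\to\bR^d$ with
$|\eta|\leq1$ and $\int|\eta|^\gamma d\mu\leq1$,
\item a bounded predictable $H^{m+\kappa}_p(\cL_{p,2})$-valued process $h$,
\end{enumerate}
such that, with all other coefficients and data equal to zero, no generalised
solution of \eqref{eq}--\eqref{ini} satisfies $P(u_T\in H^m_p)>0$.
\end{theorem}

\begin{remark}                                                     \label{rem compare}
In \cite[Theorem 2.1]{GW} one has $\gamma=2$, with $\kappa=1$ for $p=2$ and
$\kappa=2$ for $p>2$. Both $\xi$ and $\eta$ have $\max(\bar m,3)$ continuous
derivatives there, and the determinant condition is imposed on $\theta\xi$ and
$\theta\eta$ for all $\theta\in[0,1]$. Since $\kappa_*<2$, Theorem \ref{thm main}
contains that result for $m\leq2$. For $m>2$ it contains the version with
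$\bar m+1$ derivatives of $\eta$. This derivative is in fact used in \cite{GW}: the
proof of Proposition 5.3 there applies Lemma 3.7(i) to the highest derivatives of
$\eta$, and that lemma differentiates them once more. The next proposition shows
that it cannot be omitted.
\end{remark}

\begin{proposition}                                                \label{prop eta}
Let $d=1$ and $m>2$. There are $\psi\in C_0^\infty$ and a family of equations
\eqref{eq}, indexed by small $\delta>0$, with the following properties. The free
terms vanish, the only non-zero coefficient is $\eta$, it is smooth in $x$, and
$$
|D^k\eta|\leq\bar\eta\leq1/2\quad(0\leq k\leq\bar m),\qquad
\int_Z\bar\eta^2\,d\mu=4 .
$$
Nevertheless $|u_T|_{H^m_p}\to\infty$ in probability as $\delta\to0$.
\end{proposition}

\section{Preliminaries}

Fix an even non-negative $\chi\in C_0^\infty$ with integral one, supported in the
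open unit ball. Let $v^{(\eps)}$ be the convolution of $v$ in $x$ with
$\eps^{-d}\chi(\cdot/\eps)$. The first lemma is a variant of results in
\cite{Da}, \cite{DGW} and \cite{GW}.

\begin{lemma}                                                      \label{lem TIJ}
Let $\zeta$ be a vector field with $|D^l\zeta|\leq\bar\zeta\leq K$ for $l=0,1,2$
and $|\det(\bI+D\zeta)|\geq1/K$. Then $\tau(x)=x+\zeta(x)$ is a diffeomorphism of
$\bR^d$, and $\tau$ and $\rho=\tau^{-1}$ have Lipschitz constant at most
$L=L(d,K)$. Moreover, the following hold.
\begin{enumerate}[\rm(i)]
\item The Jacobian $\lambda=|\det D\rho|$ satisfies $|\lambda-1|\leq N\bar\zeta$ and
$|\lambda-1+\dv\zeta|\leq N\bar\zeta^2$.
\item For $\phi\in W^1_1$ and $A\in W^1_\infty$,
$$
\Big|\int J^\zeta\phi\,dx\Big|\leq N\bar\zeta^2|\phi|_{L_1},\qquad
\Big|\int A\,I^\zeta\phi\,dx\Big|\leq N\bar\zeta\,|A|_{W^1_\infty}|\phi|_{L_1}.
$$
\item $|J^\zeta v|_{H^{-1}_p}\leq N\bar\zeta^2|v|_{W^1_p}$. If
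$|D^l\zeta|\leq\bar\zeta$ for $l\leq k$, then, with $N$ depending also on $k$,
$$
|I^\zeta v|_{W^k_p}\leq N\bar\zeta|v|_{W^{k+1}_p},\qquad
|J^\zeta v|_{W^k_p}\leq N\bar\zeta^2|v|_{W^{k+2}_p}.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\tau$ is a proper local $C^1$-diffeomorphism, hence a global one by
Hadamard's theorem. Cramer's rule bounds $D\rho$. Statement (i) is trivial if
$\bar\zeta$ is bounded away from zero. For small $\bar\zeta$ it follows from
$\lambda=1-(\dv\zeta)\circ\rho+O(\bar\zeta^2)$ and $|\rho(x)-x|\leq\bar\zeta$. The
integrals in (ii) equal $(\phi,\lambda-1+\dv\zeta)$ and
$(\phi,\lambda A\circ\rho-A)$, so (ii) follows from (i).

If $\bar\zeta>1/2$, then (iii) follows from the boundedness of $T^\zeta$ on $W^k_p$.
Otherwise the maps $x+\theta\zeta(x)$, $\theta\in[0,1]$, are uniformly
bi-Lipschitz, and (iii) follows from
\begin{gather*}
I^\zeta v=\int_0^1\zeta^iT^{\theta\zeta}D_iv\,d\theta,\qquad
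J^\zeta v=\int_0^1(1-\theta)\zeta^i\zeta^jT^{\theta\zeta}D_{ij}v\,d\theta,\\
J^\zeta v=\int_0^1\big(\zeta^iD_i(I^{\theta\zeta}v)
-\theta\zeta^i(D_i\zeta^j)T^{\theta\zeta}D_jv\big)\,d\theta .\qedhere
\end{gather*}
\end{proof}

By (iii) and Minkowski's inequality, $|I^\eta v|_{L_p(\cL_{p,2})}\leq N|v|_{W^1_p}$.

Let $M$ be the Hardy--Littlewood maximal operator in $x$. By the Fefferman--Stein
theorem \cite{FS} it is bounded on $L_p(\cL_2)$. Put $M_sv=M(\Lambda^sv)$ for
$0<s<1$ and $M_1v=M(Dv)$. The following inequality is well known.

\begin{lemma}                                                      \label{lem max}
Let $s\in(0,1]$ and $v\in H^s_p$. For $x,y$ outside a null set,
$$
|v(x)-v(y)|\leq N(d,s)|x-y|^s\big(M_sv(x)+M_sv(y)\big).
$$
\end{lemma}

\begin{proof}
For $s=1$ see \cite{BH}. For $s<1$ write $v=B*\Lambda^sv$, where the Bessel kernel
satisfies $|B(x)|\leq N|x|^{s-d}$ and $|DB(x)|\leq N|x|^{s-d-1}$. In the integral
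for $v(x)-v(y)$ use the first bound on the ball of radius $2|x-y|$ about $x$, and
the second one outside it. Then sum over dyadic annuli.
\end{proof}

We need It\^o's formula in the form of \cite[Theorems 2.1 and 2.2]{GW2}.

\begin{lemma}                                                      \label{lem Ito}
Let $u$ be a progressively measurable $L_p(\bR^d,\bR^k)$-valued process. Suppose that
$du=F\,dt+G^r\,dw^r+\int_ZH\,\tilde\pi(dz,dt)$, with an $\cF_0$-measurable initial
value in $L_p$, in the sense that the integrated equation, tested against any
$\varphi\in C_0^\infty$, holds $P\otimes dt$-almost everywhere. Let
$G\in\bH^0_p(l_2)$, $H\in\bH^0_p(\cL_{p,2})$, and assume either
\begin{enumerate}[\rm(a)]
\item $F\in\bH^0_p$, or
\item $k=1$, $u\in\bH^1_p$ and $F\in\bH^{-1}_p$.
\end{enumerate}
Then $u$ agrees almost everywhere with an adapted $L_p$-valued cadlag process
which satisfies the equation for all $t$. For this process, with $\Psi(y)=|y|^p$,
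\begin{align*}
d|u|^p_{L_p}={}&\Big((F,\Psi'(u))+\tfrac12\int\Psi''(u)[G^r,G^r]\,dx\Big)dt
+(G^r,\Psi'(u))\,dw^r\\
&+\int_Z(H,\Psi'(u_-))\,\tilde\pi(dz,dt)\\
&+\int_Z\int\big(\Psi(u_-+H)-\Psi(u_-)-\Psi'(u_-)H\big)\,dx\,\pi(dz,dt).
\end{align*}
\end{lemma}

If $u$ is already an $L_p$-valued cadlag solution, the formula remains true when the
time integrals defining the above norms are only finite almost surely. In case (a)
this follows by stopping. In case (b) apply (a) to $u^{(\eps)}$ and let $\eps\to0$,
noting that $\Psi'$ maps $W^1_p$ continuously into $W^1_{p'}$ with
$|\Psi'(v)|_{W^1_{p'}}\leq N|v|_{W^1_p}^{p-1}$.

\section{A result on Bessel potential spaces}

In this section $(\omega,t)$ is fixed, Assumption \ref{as eta} holds with $m=0$, and
$\kappa$ is admissible. Let $\tau_z(x)=x+\eta_z(x)$ and $\rho_z=\tau_z^{-1}$. We
abbreviate $\|h\|_\kappa=|h|_{H^\kappa_p(\cL_{p,2})}$.

\begin{theorem}                                                    \label{thm key}
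The function
$$
Sh(x)=\int_Z|h(\rho_z(x),z)-h(x,z)|\,\mu(dz)
$$
satisfies $|Sh|_{L_p}\leq N\|h\|_\kappa$, with $N=N(d,p,\gamma,\kappa,K)$.
\end{theorem}

\begin{proof}
Since $\kappa_*<2$, we may assume $\kappa\leq2$. Put
$$
s=\gamma/2,\qquad \varsigma=d\Big(\frac12-\frac1p\Big)=d\Big(\frac1{p'}-\frac12\Big).
$$
Then $\kappa_*>s$ if and only if $\varsigma>s$, and $p(d-\gamma)=2d$ if and only if
$\varsigma=s$. Points with $\bar\eta(z)=0$ do not contribute to $Sh$. For $j\geq0$ let
$$
Z_j=\{K2^{-j-1}<\bar\eta\leq K2^{-j}\},\qquad \mu(Z_j)=a_j^22^{j\gamma},\quad a_j\geq0.
$$
By \eqref{moments}, $\sum_ja_j^2\leq N$.

\emph{Step 1. Decomposition of $h$.}
Let $P_lh=h^{(2^{-l})}$ and, for $l\geq1$, $F_l=|(P_l-P_{l-1})h|$. The kernel of
$P_l-P_{l-1}$ has vanishing moments of order zero and one. Therefore
\begin{equation}                                                   \label{Fl}
|F_l|_{L_p(\cL_{p,2})}\leq N2^{-l\kappa}\|h\|_\kappa .
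\end{equation}
Indeed, this is clear for $\kappa=0$, follows from Taylor's formula for $\kappa=2$,
and follows by interpolation in between.

Let $G(\cdot,z)=M(M_sh(\cdot,z))$. As $\kappa\geq s$, we have
$|G|_{L_p(\cL_2)}\leq N\|h\|_\kappa$, and so by the Cauchy--Schwarz inequality
\begin{equation}                                                   \label{G}
G_*(x):=\int_Z\bar\eta^s(z)G(x,z)\,\mu(dz)\qquad\text{satisfies}\qquad
|G_*|_{L_p}\leq N\|h\|_\kappa .
\end{equation}
By Lemma \ref{lem max}, for almost all $(x,z)$ and all $r>0$ the mean of
$|h(\cdot,z)-h(x,z)|$ over the ball $B(x,r)$ is at most $Nr^sG(x,z)$. Hence
$F_l\leq N2^{-ls}G$, and for $z\in Z_j$
\begin{equation}                                                   \label{low}
|P_j^2h(\rho_z(x),z)-h(x,z)|+\sum_{l>j}F_l(x,z)\leq N\bar\eta^s(z)G(x,z).
\end{equation}
Almost everywhere, $h=P_j^2h+\sum_{l>j}(P_l+P_{l-1})(P_l-P_{l-1})h$. Thus
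$Sh\leq NG_*+S_1$, where
$$
S_1(x)=\sum_{j\geq0}\sum_{l>j}\int_{Z_j}\big((P_l+P_{l-1})F_l\big)(\rho_z(x),z)\,\mu(dz).
$$
It remains to estimate $(S_1,\varphi)$ for $\varphi\geq0$ with $|\varphi|_{L_{p'}}\leq1$.

\emph{Step 2. Decomposition of $\varphi$.}
Let $\varphi_k$ be the conditional expectation of $\varphi$ with respect to the
dyadic cubes of side $2^{-k}$, and let $\delta_k=\varphi_k-\varphi_{k-1}$. Since
$1<p'\leq2$, the inequalities of Minkowski and Burkholder give
\begin{equation}                                                   \label{Burk}
\Big(\sum_{k\geq1}|\delta_k|^2_{L_{p'}}\Big)^{1/2}
\leq\Big|\Big(\sum_{k\geq1}\delta_k^2\Big)^{1/2}\Big|_{L_{p'}}\leq N .
\end{equation}
Let $\delta_k^*(y)$ be the supremum of $|\delta_k|$ over $B(y,2L2^{-k})$.

The kernel of $P_l+P_{l-1}$ is bounded by $N2^{ld}$ and supported in $B(0,2^{1-l})$.
If $|\rho_z(x)-y|\leq2^{1-l}$, then $x\in B:=B(\tau_z(y),2L2^{-l})$. The ball $B$
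meets at most $N$ dyadic cubes of side $2^{-l}$. Hence for $z\in Z_j$ and $l>j$
$$
2^{ld}\int_B\varphi\,dx\leq N\sup_B\varphi_l
\leq NM\varphi(y)+N\sum_{k=j+1}^l\delta^*_k(\tau_z(y)).
$$
Here we wrote $\varphi_l=\varphi_j+\sum_{j<k\leq l}\delta_k$ and used that
$B\subset B(y,N2^{-j})$. By Fubini's theorem and \eqref{low},
\begin{equation}                                                   \label{S1}
(S_1,\varphi)\leq N(G_*,M\varphi)+N\sum_{0\leq j<k\leq l}X_{jkl},
\end{equation}
where
$$
X_{jkl}=\int_{Z_j}\int F_l(y,z)\,\delta_k^*(\tau_z(y))\,dy\,\mu(dz).
$$
By \eqref{G} the first term in \eqref{S1} is at most $N\|h\|_\kappa$.

\emph{Step 3. Two bounds for $X_{jkl}$.}
As $\delta_k$ is constant on the cubes of side $2^{-k}$, we have
$|\delta_k^*\circ\tau_z|_{L_{p'}}\leq N|\delta_k|_{L_{p'}}$. H\"older's inequality on
$\bR^d\times Z_j$ gives
\begin{equation}                                                   \label{Xa}
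X_{jkl}\leq N\mu(Z_j)^{1/p'}|\delta_k|_{L_{p'}}|F_l|_{L_p(\cL_p)} .
\end{equation}

For the second bound let $C$ be a dyadic cube of side $2^{-j}$. Let $C^*$ be the
union of the dyadic cubes of this size at distance at most $(K+2L)2^{-j}$ from $C$.
For $z\in Z_j$ and $k>j$,
$$
|\delta_k^*\circ\tau_z|_{L_2(C)}\leq N|\delta_k|_{L_2(C^*)}
\leq N2^{k\varsigma}|\delta_k|_{L_{p'}(C^*)} .
$$
The last step is the inclusion $l_{p'}\subset l_2$, applied to the values of
$\delta_k$. Also, H\"older's inequality gives
$|F_l|_{L_2(C;\cL_2)}\leq2^{-j\varsigma}|F_l|_{L_p(C;\cL_2)}$. We apply the
Cauchy--Schwarz inequality on $C\times Z_j$, and then H\"older's inequality to the
sum over $C$. The sets $C^*$ have bounded overlap, so
\begin{equation}                                                   \label{Xb}
X_{jkl}\leq N\mu(Z_j)^{1/2}2^{(k-j)\varsigma}|\delta_k|_{L_{p'}}|F_l|_{L_p(\cL_2)} .
\end{equation}

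\emph{Step 4. Summation.}
Note that $a_j^{2/p'}\leq Na_j$. Combining \eqref{Fl}, \eqref{Xa} and \eqref{Xb} and
summing over $l\geq k$, we get
$$
\sum_{j<k\leq l}X_{jkl}\leq N\|h\|_\kappa\sum_{k\geq1}b_k|\delta_k|_{L_{p'}},\qquad
b_k=2^{-k\kappa}\sum_{j<k}a_j\min\big\{2^{j\gamma/p'},\,2^{js+(k-j)\varsigma}\big\}.
$$
By \eqref{Burk} it suffices to show that $\sum_kb_k^2\leq N$.

If $\varsigma<s$, then $b_k\leq\sum_{j<k}a_j2^{-(k-j)(s-\varsigma)}$, and Young's
convolution inequality applies. If $\varsigma=s$, then $\kappa>s$ and
$b_k\leq Nk2^{-k(\kappa-s)}$.

Let $\varsigma>s$ and put $\vartheta=d/(d+\gamma)$, so that
$\kappa_*=\vartheta\gamma/p'$. Since
$(1-\vartheta)\varsigma=\vartheta\gamma\varsigma/d=\vartheta(\gamma/p'-s)$, we have
$$
\frac{j\gamma}{p'}-k\kappa_*=\frac{\gamma}{p'}(j-\vartheta k),\qquad
js+(k-j)\varsigma-k\kappa_*=-(\varsigma-s)(j-\vartheta k).
$$
Hence $b_k\leq\sum_ja_j2^{-\epsilon|j-\vartheta k|}$ with
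$\epsilon=\min(\gamma/p',\varsigma-s)>0$. The matrix
$(2^{-\epsilon|j-\vartheta k|})$ has bounded row and column sums, so it is bounded on
$l_2$ by Schur's test. This completes the proof.
\end{proof}

\begin{corollary}                                                  \label{cor key}
For (possibly vector-valued) $H\in H^\kappa_p(\cL_{p,2})$, $\phi\in L_{p'}$ and
$V\in L_p$,
\begin{gather*}
\int_Z|(H(\cdot,z),I^{\eta_z}\phi)|\,\mu(dz)\leq N\|H\|_\kappa|\phi|_{L_{p'}},\\
\int_Z\int|H(x,z)|^2\,T^{\eta_z}|V|^{p-2}(x)\,dx\,\mu(dz)
\leq N\|H\|_\kappa^2|V|^{p-2}_{L_p}.
\end{gather*}
\end{corollary}

\begin{proof}
Put $\hat H(x,z)=H(\rho_z(x),z)$ and $\lambda=|\det D\rho_z|$. Then
$(H,I^\eta\phi)=(\lambda\hat H-H,\phi)$, and
$|\lambda\hat H-H|\leq N|\hat H-H|+N\bar\eta|H|$ by Lemma \ref{lem TIJ}(i). The first
estimate follows from Theorem \ref{thm key} and $|\bar\eta|_{\cL_2}\leq N$.

Since $1\leq2\leq p$, we have for each $x$
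$$
|\hat H|_{\cL_2}\leq|H|_{\cL_2}+|\hat H-H|_{\cL_1}+|\hat H-H|_{\cL_p}.
$$
Theorem \ref{thm key} and $|\hat H|_{L_p(\cL_p)}\leq N|H|_{L_p(\cL_p)}$ now give
$|\hat H|_{L_p(\cL_2)}\leq N\|H\|_\kappa$. After a change of variables, the second
integral is at most $N\int|\hat H|^2_{\cL_2}|V|^{p-2}dx$, and H\"older's inequality
applies.
\end{proof}

\section{$L_p$ estimates}                                          \label{sec Lp}

Let Assumptions \ref{as L}--\ref{as eta} hold, let $\kappa$ be admissible, and fix an
integer $n\in[0,\bar m]$. For a function $v$ we write
$V=\jet v=(v,Dv,\dots,D^nv)$, and we set
$$
\Phi(y_0,\dots,y_n)=\sum_{k=0}^n|y_k|^p,\qquad \|v\|^p=\int\Phi(\jet v)\,dx .
$$
Thus $\|\cdot\|$ is an equivalent norm on $W^n_p$. The function $\Phi$ is convex and
of class $C^2$, with $|\Phi'(y)|\leq N|y|^{p-1}$ and $|\Phi''(y)|\leq N|y|^{p-2}$.

For $v\in W^{n+2}_p$, $f\in W^n_p$, $g\in W^{n+1}_p(l_2)$ and
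$h\in H^{n+\kappa}_p(\cL_{p,2})$ define, suppressing $(\omega,t)$,
\begin{align*}
Q&=\int\Phi'(V)\,\jet(\cL v+f)
+\tfrac12\Phi''(V)[\jet(\cM^rv+g^r),\jet(\cM^rv+g^r)]\,dx,\\
Q^\xi&=\int_Z\int\Phi'(V)\,\jet(J^\xi v)\,dx\,\nu(dz),\\
\fP^r&=\int\Phi'(V)\,\jet(\cM^rv+g^r)\,dx,\\
\fR(z)&=\int\Phi'(V)\,\jet(\eta^iD_iv+h)\,dx,\\
\fQ(z)&=\|T^\eta v+h\|^p-\|v\|^p-\fR(z).
\end{align*}
Let $u$ be a generalised solution which is cadlag in $W^{n+2}_p$, with
$\cK_n(T)<\infty$. Then
\begin{equation}                                                   \label{Ito}
d\|u_t\|^p=(Q+Q^\xi)\,dt+\fP^r\,dw^r_t+\int_Z\fR\,\tilde\pi(dz,dt)
+\int_Z\fQ\,\pi(dz,dt),
\end{equation}
where the functionals are evaluated at $(u_{t-},f_t,g_t,h_t)$. To see this, apply
Lemma \ref{lem Ito}(a) to $D^ku$ for $k\leq n$, and put
$C(z)=\int\Phi'(V)\jet(J^\eta v)dx$. As $I^\eta v=J^\eta v+\eta^iD_iv$, the terms
containing $\eta$ or $h$ add up to
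$$
\int_ZC\,\mu(dz)dt+\int_Z(\fR+C)\,\tilde\pi(dz,dt)+\int_Z(\fQ-C)\,\pi(dz,dt).
$$
By Lemma \ref{lem TIJ}(iii), $|C|\leq N\bar\eta^2|v|^p_{W^{n+2}_p}$. So $C$ is
$\mu$-integrable, and its three contributions cancel.

The estimate for $Q$ involves no jumps. It comes from \cite{GGK}, and it is
\cite[Proposition 5.1]{GW} summed over the orders $0,\dots,n$.

\begin{proposition}                                                \label{prop Q}
Under Assumption \ref{as L},
$Q\leq N\big(\|v\|^p+|f|^p_{W^n_p}+|g|^p_{W^{n+1}_p(l_2)}\big)$.
\end{proposition}

The other terms are estimated in the next proposition.

\begin{proposition}                                                \label{prop jumps}
With $|h|$ denoting the norm in $H^{n+\kappa}_p(\cL_{p,2})$, we have
\begin{gather}
Q^\xi\leq N\|v\|^p,                                                \label{e xi}\\
\int_Z|\fQ|\,d\mu\leq N(\|v\|^p+|h|^p),                            \label{e Q}\\
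|\fP|^2_{l_2}+\int_Z\fR^2\,d\mu
\leq N\|v\|^p\big(\|v\|^p+|g|^p_{W^n_p(l_2)}+|h|^p\big).           \label{e mart}
\end{gather}
\end{proposition}

We deduce both \eqref{e xi} and \eqref{e Q} from one lemma.

\begin{lemma}                                                      \label{lem X}
Let $\zeta$ be as in Lemma \ref{lem TIJ}, and let $A,A'$ be matrix-valued functions
with $|A|+|DA|\leq N\bar\zeta$ and $|A'|\leq N\bar\zeta^2$. For vector-valued
$V\in W^1_p$ and $H\in L_p$ put
$$
X=\int\Phi\big((\bI+A+A')T^\zeta V+H\big)-\Phi(V)-\Phi'(V)(\zeta^iD_iV+AV+H)\,dx .
$$
Then
$$
|X|\leq N\bar\zeta^2|V|^p_{L_p}+|(H,I^\zeta\Phi'(V))|
+N\int\big(|H|^2T^\zeta|V|^{p-2}+|H|^p\big)\,dx .
$$
\end{lemma}

\begin{proof}
Put $W=T^\zeta V$ and $Y=(A+A')W+H$. The integrand of $X$ equals
\begin{multline*}
J^\zeta\Phi(V)+A^{kl}I^\zeta\big(D_k\Phi(V)\,V^l\big)+\Phi'(W)A'W\\
+H\cdot I^\zeta\Phi'(V)+\big[\Phi(W+Y)-\Phi(W)-\Phi'(W)Y\big],
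\end{multline*}
where $D_k\Phi$ are the partial derivatives of $\Phi$. The functions $\Phi(V)$ and
$D_k\Phi(V)V^l$ belong to $W^1_1$. By Lemma \ref{lem TIJ}(ii) and the bound on $A'$,
the integrals of the first three terms are at most $N\bar\zeta^2|V|^p_{L_p}$ in
absolute value. The expression in square brackets lies between $0$ and
\[
N(|W|^{p-2}|Y|^2+|Y|^p)\leq N\big(\bar\zeta^2|W|^p+|W|^{p-2}|H|^2+|H|^p\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop jumps}]
Let $\zeta$ be $\xi$ or $\eta$. The Leibniz rule, and induction based on
$D_lT^\zeta v=T^\zeta D_lv+(D_l\zeta^i)T^\zeta D_iv$, give
\begin{equation}                                                   \label{jets}
\jet(\zeta^iD_iv)=\zeta^iD_iV+\Gamma V,\qquad
\jet(T^\zeta v)=(\bI+\Gamma+\Gamma')T^\zeta V .
\end{equation}
The same matrix $\Gamma$ occurs in both formulas. It is given by
$$
(\Gamma V)_\alpha=\sum(D_{\alpha'}\zeta^i)\,D_{\alpha''}D_iv ,
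$$
where the sum runs over the splittings of the list $\alpha$ into complementary
sublists $\alpha'\neq\emptyset$ and $\alpha''$. The entries of $\Gamma'$ are
polynomials in $D\zeta,\dots,D^n\zeta$ whose monomials have degree at least two.
Hence $|\Gamma|\leq N\bar\zeta$ and $|\Gamma'|\leq N\bar\zeta^2$.

Take $\zeta=\eta$. Assumption \ref{as eta} gives $|D\Gamma|\leq N\bar\eta$. By
\eqref{jets}, $\fQ(z)$ is the quantity $X$ of Lemma \ref{lem X} with $A=\Gamma$,
$A'=\Gamma'$ and $H=\jet h$. Integrate the bound of that lemma against $\mu$, and
apply Corollary \ref{cor key} with $\phi=\Phi'(V)$. Since $\|H\|_\kappa\leq N|h|$,
Young's inequality gives \eqref{e Q}.

Take $\zeta=\xi$. Write $\Gamma=\Gamma_0+\Gamma_1$, where $\Gamma_0$ collects the
terms in which $\alpha'$ has length one. Then $|D\Gamma_0|\leq N\bar\xi$, and
$\Gamma_1$ acts only on derivatives of $v$ of order at most $n-1$. By \eqref{jets},
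$$
\jet(J^\xi v)=\big[(\bI+\Gamma_0)T^\xi V-V\big]-\big[\xi^iD_iV+\Gamma_0V\big]
+\Gamma_1I^\xi V+\Gamma'T^\xi V .
$$
By Lemma \ref{lem TIJ}(iii), the last two terms have $L_p$-norm at most
$N\bar\xi^2\|v\|$. By convexity,
$$
\Phi'(V)\big[(\bI+\Gamma_0)T^\xi V-V\big]\leq\Phi\big((\bI+\Gamma_0)T^\xi V\big)-\Phi(V).
$$
Lemma \ref{lem X} with $A=\Gamma_0$, $A'=0$, $H=0$ therefore yields
$\int\Phi'(V)\jet(J^\xi v)dx\leq N\bar\xi^2\|v\|^p$. This proves \eqref{e xi}.

Finally, integration by parts gives
$$
\fR=\int-\Phi(V)\dv\eta+\Phi'(V)(\Gamma V+\jet h)\,dx .
$$
By the inequalities of Minkowski and H\"older,
$|\fR|_{\cL_2}\leq N\|v\|^p+N\|v\|^{p-1}|h|$. In the same way
$|\fP|_{l_2}\leq N\|v\|^p+N\|v\|^{p-1}|g|_{W^n_p(l_2)}$, and \eqref{e mart} follows.
\end{proof}

\section{Proof of the main result}

\subsection{Uniqueness}                                            \label{sec uniq}
Let $v$ be the difference of two generalised solutions, and take $n=0$ and
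$f=g=h=0$ in Section \ref{sec Lp}. Read the integrals containing $\cL v$ and $J^\xi v$
as dualities between $H^{-1}_p$ and $W^1_{p'}$. Then $Q$ and $Q^\xi$ are continuous
functions of $v\in W^1_p$, so Proposition \ref{prop Q} and \eqref{e xi} extend to
$W^1_p$ by density. The proofs of \eqref{e Q} and \eqref{e mart} apply to
$v\in W^1_p$ as they stand.

Formula \eqref{Ito} holds by Lemma \ref{lem Ito}(b) and the remark after it, because
now $|C|\leq N\bar\eta^2|v|^p_{W^1_p}$. After compensating the last integral in
\eqref{Ito}, we see that $e^{-Nt}|v_t|^p_{L_p}$ is a non-negative local
supermartingale starting from zero. Hence $v=0$.

The same argument gives \emph{local uniqueness}. If two sets of data agree on an
event $\Omega_0\in\cF_0$ up to a stopping time $\theta$, then the corresponding
solutions agree on $\Omega_0$ for $t\leq\theta$.

\subsection{A priori estimates}
Let $\bX^s$ be the Banach space of data $\mathsf d=(\psi,f,g,h)$ with
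$$
|\mathsf d|^p_{\bX^s}:=E|\psi|^p_{H^s_p}+E\cK^p_s(T)<\infty .
$$

\begin{proposition}                                                \label{prop apriori}
Let $n\in[0,\bar m]$ be an integer, and let $u$ be a generalised solution with data
$\mathsf d\in\bX^n$ which is cadlag in $W^{n+2}_p$. Then
$E\sup_{t\leq T}|u_t|^p_{W^n_p}\leq N|\mathsf d|^p_{\bX^n}$.
\end{proposition}

\begin{proof}
Put $y_t=\|u_t\|^p$, $k_t=d\cK^p_n(t)/dt$ and $\theta=\inf\{t:y_t\geq R\}\wedge T$ for
$R>0$. Let $\mathfrak m$ be the sum of the integrals of $\fP$ and $\fR$ in
\eqref{Ito}. By \eqref{e mart}, $d\langle\mathfrak m\rangle_t\leq Ny_t(y_t+k_t)dt$.
Consequently
$$
E\sup_{s\leq t\wedge\theta}|\mathfrak m_s|
\leq3E\langle\mathfrak m\rangle^{1/2}_{t\wedge\theta}
\leq\tfrac12E\sup_{s<t\wedge\theta}y_s+NE\int_0^{t\wedge\theta}(y_s+k_s)\,ds .
$$
By \eqref{e Q},
$$
E\int_0^{t\wedge\theta}\int_Z|\fQ|\,\pi(dz,ds)\leq NE\int_0^{t\wedge\theta}(y_s+k_s)\,ds .
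$$
Moreover $Q+Q^\xi\leq N(y+k)$ for almost all $t$. Since $y_s<R$ for $s<\theta$,
formula \eqref{Ito} shows that $Y(t)=E\sup_{s\leq t\wedge\theta}y_s$ is finite and
$$
Y(t)\leq N|\mathsf d|^p_{\bX^n}+\tfrac12Y(t)+N\int_0^tY(s)\,ds .
$$
Apply Gronwall's lemma and let $R\to\infty$.
\end{proof}

\subsection{Existence}
Let $m\geq1$. Call the data \emph{elementary} if each of $\psi,f,g,h$ is a finite sum
of products $\mathbf 1_A\varphi e$. Here $\varphi\in C_0^\infty$, the set $A$ belongs
to $\cF_0$ (for $\psi$) or to $\cP$, and $e$ belongs to $\bR$, $l_2$ or $\cL_{p,2}$, as
appropriate. Elementary data are dense in every $\bX^s$. In Steps 1--3 the data are
elementary.

\emph{Step 1. Regularised equations.}
Mollify all coefficients in $x$ and add $\eps\Delta$ to $\cL$. Denote the resulting
operators by $\cA^\eps$ and $\cM^\eps$. By Jensen's inequality,
$2a^{(\eps)}-\sigma^{(\eps)}\sigma^{(\eps)*}\geq0$. For $\zeta=\xi,\eta$ we have
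$|D\zeta^{(\eps)}-D\zeta|\leq N\eps$. So for small $\eps$, Assumptions
\ref{as L}--\ref{as eta} hold for the new equation with $K$ replaced by a constant
independent of $\eps$. They also hold with any larger $m$, with bounds depending on
$\eps$.

Let $k\geq1$ and use Section \ref{sec Lp} with $p=2$, $n=k$, and vanishing free terms.
Let $\langle\cdot,\cdot\rangle$ be the duality between $W^{k-1}_2$ and $W^{k+1}_2$
which extends the scalar product of $\|\cdot\|$. In this case
$\fQ=\|I^{\eta}v\|^2+2\langle J^\eta v,v\rangle$. Propositions \ref{prop Q} and
\ref{prop jumps}, applied to the mollified coefficients without the term
$\eps\Delta$, therefore give
$$
2\langle\cA^\eps v,v\rangle+\sum_r\|\cM^{\eps r}v\|^2
+\int_Z\|I^{\eta^{(\eps)}}v\|^2d\mu
\leq-2\eps\sum_i\|D_iv\|^2+N_{\eps,k}\|v\|^2 .
$$
By Lemma \ref{lem TIJ}(iii), the operators $\cA^\eps$, $\cM^\eps$ and
$I^{\eta^{(\eps)}}$ are bounded from $W^{k+1}_2$ into $W^{k-1}_2$, $W^k_2(l_2)$ and
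$W^k_2(\cL_2)$, respectively.

These coercivity and boundedness properties are the hypotheses of the variational
existence theorem \cite[Theorems 2.9 and 2.10]{G} in the triple
$W^{k+1}_2\subset W^k_2\subset W^{k-1}_2$. It yields a solution
$u^\eps\in\bH^{k+1}_2$ which is cadlag in $W^k_2$. By uniqueness, $u^\eps$ does not
depend on $k$. By Sobolev's embedding it is cadlag in every $W^k_p$. Proposition
\ref{prop apriori} now gives, uniformly in $\eps$,
\begin{equation}                                                   \label{ueps}
E\sup_{t\leq T}|u^\eps_t|^p_{W^n_p}\leq N|\mathsf d|^p_{\bX^n},\qquad n=0,\dots,\bar m .
\end{equation}

\emph{Step 2. Passage to the limit.}
Along a sequence $\eps\to0$, the processes $u^\eps_{t-}$ converge weakly in
$\bH^{\bar m}_p$ to some $u$. The functional $v\mapsto E\esssup_t|v_t|^p_{W^n_p}$ is
convex and lower semicontinuous on $\bH^{\bar m}_p$, hence weakly lower
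semicontinuous. So \eqref{ueps} holds for $u$, with $\esssup$ in place of $\sup$.

For $\zeta=\xi,\eta$ we have $|\zeta^{(\eps)}-\zeta|\leq\eps\bar\zeta$. By Lemma
\ref{lem max} with $s=1$ and Lemma \ref{lem TIJ},
\begin{gather*}
|I^{\zeta^{(\eps)}}v-I^\zeta v|_{L_p}\leq N\eps\bar\zeta|v|_{W^1_p},\\
|J^{\zeta^{(\eps)}}v-J^\zeta v|_{H^{-1}_p}\leq N\min(\eps\bar\zeta,\bar\zeta^2)|v|_{W^1_p}.
\end{gather*}
The functions $a,Da,b,c,\sigma,\beta$ are Lipschitz in $x$. Hence, by dominated
convergence in $z$,
$$
|(\cA^\eps-\cA)v|_{H^{-1}_p}+|(\cM^\eps-\cM)v|_{L_p(l_2)}
+|I^{\eta^{(\eps)}}v-I^\eta v|_{L_p(\cL_2)}\leq o(1)|v|_{W^1_p},
$$
uniformly in $(\omega,t)$. Thus $u^\eps$ satisfies \eqref{weak} up to an error which
tends to zero in $L_2(\Omega\times[0,T])$. Each term of \eqref{weak} containing $u$ is
a bounded linear map from $\bH^1_p$ into $L_2(\Omega\times[0,T])$, and so it is weakly
continuous. Therefore $u$ satisfies \eqref{weak} almost everywhere. By Lemma
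\ref{lem Ito}(b) it has a modification, again called $u$, which is a generalised
solution.

The paths of $u$ are cadlag in $L_p$ and almost surely do not jump at $T$. The
$H^s_p$-norm is lower semicontinuous on $L_p$, so
\begin{equation}                                                   \label{esssup}
\sup_{t\leq T}|u_t|_{H^s_p}=\esssup_{t\leq T}|u_t|_{H^s_p},\qquad s\geq0 .
\end{equation}
In particular the paths are bounded in $H^{\bar m}_p$. Hence they are weakly cadlag
in $H^{\bar m}_p$. By the interpolation inequality they are strongly cadlag in
$H^s_p$ for every $s<\bar m$.

\emph{Step 3. Interpolation.}
For $r\in[p,\infty)$ let $\bU^s_r=L_p(\Omega;L_r([0,T];H^s_p))$. By uniqueness the
map $\mathsf d\mapsto u$ is linear. By Step 2 it extends to a bounded map
$\bX^n\to\bU^n_r$ for $n=0,\dots,\bar m$, with norm bounded independently of $r$.
Complex interpolation gives
$|u|_{\bU^s_r}\leq N|\mathsf d|_{\bX^s}$ for $s\in[0,\bar m]$. The constant depends on
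neither $r$ nor $s$, since the norms of $\Lambda^{it}$ on $L_p(Y)$ grow at most
polynomially in $t$. Letting $r\to\infty$ and using Fatou's lemma and \eqref{esssup},
we get
\begin{equation}                                                   \label{est p}
E\sup_{t\leq T}|u_t|^p_{H^s_p}\leq N|\mathsf d|^p_{\bX^s},\qquad s\in[0,m].
\end{equation}

\emph{Step 4. General data.}
Approximate $\mathsf d\in\bX^m$ by elementary data. By \eqref{est p}, a subsequence of
the solutions converges almost surely in $H^m_p$, uniformly in $t$. The limit is a
generalised solution and satisfies \eqref{est p}. It also inherits the path
properties stated in the theorem. For non-integer $m$ this includes being strongly
cadlag in $H^m_p$, because then $m<\bar m$.

Now let the data satisfy only Assumption \ref{as data}. For $s\in[0,m]$ and $R>0$ put
$$
\mathcal G_t=|\psi|^p_{H^s_p}+\cK^p_s(t),\qquad
\theta_R=\inf\{t:\mathcal G_t\geq R\}\wedge T .
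$$
Let $\mathsf d_R$ be obtained by setting the data equal to zero on
$\{\mathcal G_0>R\}$, and the free terms equal to zero after $\theta_R$. Since
$\mathcal G$ is continuous, $|\mathsf d_R|^p_{\bX^s}\leq E(\mathcal G_T\wedge R)$.

Take first $s=m$. By local uniqueness the solutions for the data $\mathsf d_R$ fit
together to a generalised solution $u$ with the required path properties. It
satisfies \eqref{est p} for all $s\in[0,m]$ by Fatou's lemma.

For $q<p$ we use the standard argument of Lenglart type, as in \cite{GK}. Fix
$s\in[0,m]$. On $\{\mathcal G_T<R\}$ the process $u$ coincides with the solution for
the data $\mathsf d_R$. Applying \eqref{est p} to that solution, we get
$$
P\Big(\sup_{t\leq T}|u_t|^p_{H^s_p}>R\Big)
\leq P(\mathcal G_T\geq R)+NR^{-1}E(\mathcal G_T\wedge R).
$$
Multiplication by $R^{q/p-1}$ and integration over $R>0$ give \eqref{est main}.
Theorem \ref{thm main} is proved. \qed

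\section{Counterexamples}

\subsection{The loss of derivatives}
By a \emph{block} we mean a finite set $S\subset\bZ^d\setminus\{0\}$, a number
$\delta>0$, and masses $\lambda_n\geq1$, $n\in S$.

\begin{lemma}                                                      \label{lem block}
If $\kappa\geq0$ is not admissible, then for every $\eps\in(0,1)$ there is a block
with
$$
\sum_{n\in S}\lambda_n|2\delta n|^\gamma\leq\eps,\qquad
B:=\delta^\kappa\Big(\sum_{n\in S}\lambda_n^{p'/2}\Big)^{1/p'}\geq\frac1\eps .
$$
\end{lemma}

\begin{proof}
At least one of the following three cases occurs.

If $\kappa<\gamma/2$, let $S$ consist of one unit vector, with mass
$\eps(2\delta)^{-\gamma}$. Then $B\to\infty$ as $\delta\to0$.

If $\kappa<\gamma d/((d+\gamma)p')$, take $S=\{0<|n|\leq R\}$ and $\lambda_n=1$. The
first condition holds for $\delta=c_1R^{-(d+\gamma)/\gamma}$ with a small
$c_1=c_1(\eps,d,\gamma)>0$. Then
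$B\geq c_2R^{d/p'-\kappa(d+\gamma)/\gamma}\to\infty$ as $R\to\infty$.

In the remaining case $\kappa=\gamma/2$ and $p(d-\gamma)=2d$. Thus $p'<2$ and
$(d+\gamma)p'/2=d$. Take the same $S$, put $\ell=\sum_S|n|^{-d}$, and let
$\lambda_n=\eps(2\delta)^{-\gamma}|n|^{-d-\gamma}/\ell$. The first condition holds with
equality, and $B=2^{-\gamma/2}\eps^{1/2}\ell^{1/p'-1/2}$. Choose $R$ so large that
$B\geq1/\eps$, and then $\delta$ so small that all $\lambda_n\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm sharp}]
For $k\geq1$ take a block as in Lemma \ref{lem block} with $\eps=2^{-k}$, and denote
its index set by $Z_k$ and its scale by $\delta_k$. Let $Z$ be the disjoint union of
the $Z_k$. For $n\in Z_k$ put $\mu(\{n\})=\lambda_n$ and $\eta(n)=2\delta_kn$. Then
$|\eta|\leq1$ and $\int|\eta|^\gamma d\mu\leq1$.

By the case of equality in H\"older's inequality, we can choose $\theta_n>0$,
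$n\in Z_k$, such that
\begin{equation}                                                   \label{theta}
\delta_k^{d/p-\kappa}\Big(\sum_{n\in Z_k}\theta_n^p\lambda_n^{p/2}\Big)^{1/p}=2^{-k},
\qquad
\delta_k^{d/p}\sum_{n\in Z_k}\theta_n\lambda_n=2^{-k}B\geq1 .
\end{equation}
With $x_k=(4k,0,\dots,0)$ define
$$
G_k(x,n)=\mathbf 1_{Z_k}(n)\,\theta_n\,\chi\big((x-x_k)/\delta_k+2n\big).
$$
The functions $G_k(\cdot,n)$, $n\in Z_k$, have disjoint supports, contained in
$B(x_k,2)$ and disjoint from $B(x_k,\delta_k)$. Since $\lambda_n\geq1$, we have
$$
|G_k|_{W^i_p(\cL_{p,2})}\leq N\delta_k^{d/p-i}
\Big(\sum_{n\in Z_k}\theta_n^p\lambda_n^{p/2}\Big)^{1/p},\qquad i=0,2 .
$$
As $\kappa<2$, the interpolation inequality and \eqref{theta} give
$\|G_k\|_\kappa\leq N2^{-k}$.

Let $L_t=\int_0^t\int_Z\eta\,\tilde\pi(dz,ds)$, and set
$$
h^k_t(x,z)=(\Lambda^{-m}G_k)(x+L_{t-},z),\qquad h=\sum_kh^k .
$$
The series converges in $H^{m+\kappa}_p(\cL_{p,2})$ uniformly in $(\omega,t)$, so $h$
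is bounded and predictable. Consider the finite variation processes
$$
v^k_t(x)=\int_0^t\int_ZG_k(x-\eta(z),z)\,\pi(dz,ds)-t\int_ZG_k(x,z)\,\mu(dz),
$$
and put $u^k_t(x)=(\Lambda^{-m}v^k_t)(x+L_t)$. At an atom $(z,t)$ of $\pi$ we have
$u^k_t(x)=u^k_{t-}(x+\eta(z))+h^k_t(x,z)$. It\^o's formula then shows that $u^k$ is
the generalised solution with free term $h^k$.

Suppose that $u$ is a generalised solution with free term $h$. The coefficients are
constant, so $\Lambda^{-2}u$ is the generalised solution with free term
$\Lambda^{-2}h$. Since $2$ is admissible, Theorem \ref{thm main} gives
$\Lambda^{-2}u_T=\sum_k\Lambda^{-2}u^k_T$ in $L_p(\Omega;H^m_p)$. Therefore, almost
surely as distributions,
$$
(\Lambda^mu_T)(\cdot-L_T)=\sum_kv^k_T .
$$
On $B(x_k,\delta_k)$ the right-hand side equals $Y_k\,\chi((x-x_k)/\delta_k)$, where
$$
Y_k=\sum_{n\in Z_k}\theta_n\,\pi(\{n\}\times(0,T]).
$$
Hence $|u_T|^p_{H^m_p}\geq|\chi|^p_{L_p}\sum_k\delta_k^dY_k^p$.

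The $Y_k$ are independent and non-negative. By \eqref{theta},
$\delta_k^{d/p}EY_k\geq T$. Since $\lambda_n\geq1$,
$$
\operatorname{Var}Y_k=T\sum_{n\in Z_k}\theta_n^2\lambda_n\leq(EY_k)^2/T .
$$
The Paley--Zygmund inequality gives $P(\delta_k^{d/p}Y_k\geq T/2)\geq T/(4T+4)$. By the
second Borel--Cantelli lemma, $\sum_k\delta_k^dY_k^p=\infty$ almost surely. Thus
$u_T\notin H^m_p$ almost surely.
\end{proof}

\subsection{The smoothness of $\eta$}
\begin{proof}[Proof of Proposition \ref{prop eta}]
Let $n=\bar m\geq3$, and take $\psi\in C_0^\infty$ with $\psi(x)=x$ on $[-2,2]$. Let
$\phi$ be a smooth $2$-periodic function equal to $(-1)^k$ on $[k-\frac13,k+\frac13]$
for $k\in\bZ$. Choose $c_0>0$ with $c_0|D^l\phi|\leq1$ for $l\leq n$.

Let $Z$ be a single point of mass $\delta^{-2}$, and let $\Pi_t=\pi(Z\times(0,t])$.
Put
$$
L_t=\delta(\Pi_t-\delta^{-2}t),\qquad \eps=c_0\delta^{n+1},\qquad
\eta_t(x)=\delta+\eps\phi\big((x+L_{t-})/\delta\big).
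$$
For $\delta\leq1/4$ the stated bounds hold with $\bar\eta=2\delta$. Equation \eqref{eq}
reads
$$
du=-\delta^{-2}\eta\,Du\,dt+I^\eta u_-\,d\Pi,
$$
and it is solved pathwise by characteristics. The function $v_t(y)=u_t(y-L_t)$
satisfies $\partial_tv=-\eps\delta^{-2}\phi(y/\delta)Dv$ between the jumps of $\Pi$, and
$v_t(y)=v_{t-}(y+\eps\phi(y/\delta-1))$ at the jumps. Near $y=k\delta$ both motions are
translations in the same direction. Hence, with $A=\eps(\delta^{-2}T+\Pi_T)$, we have on
the event $\{A\leq\delta/6\}$
$$
v_T(y)=\psi\big(y-(-1)^kA\big)\qquad\text{for }|y-k\delta|\leq\delta/6,\ k\in\bZ .
$$
This event has probability tending to one, because $EA=2c_0T\delta^{n-1}$ and $n\geq3$.

Let $\nabla_\delta v=v(\cdot+\delta)-v$. On the above event and for small $\delta$, we
get $|\nabla_\delta^nv_T|=2^nA\geq c_0T\delta^{n-1}$ on a subset of $[-\frac12,\frac12]$
of measure at least $1/4$. On the other hand,
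$|\nabla^n_\delta v|_{L_p}\leq N\delta^m|v|_{H^m_p}$, by interpolation between the
orders $0$ and $n$. Therefore, on this event,
$$
|u_T|_{H^m_p}=|v_T|_{H^m_p}\geq N^{-1}\delta^{\,n-1-m},
$$
which tends to infinity because $m>n-1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBL} R. Ba\~nuelos, K. Bogdan and T. Luks, Hardy--Stein identities and square
functions for semigroups, arXiv:1506.09007.

\bibitem{BH} B. Bojarski and P. Haj\l asz, Pointwise inequalities for Sobolev functions
and some applications, Studia Math. 106 (1993), 77--92.

\bibitem{Da} K. Dareiotis, A note on degenerate stochastic integro-differential
equations, arXiv:1406.5649.

\bibitem{DGG} A. Davie, F. Germ and I. Gy\"ongy, On partially observed jump diffusions
II. The filtering density, arXiv:2205.14534.

\bibitem{DGW} M. De Le\'on-Contreras, I. Gy\"ongy and S. Wu, On solvability of
integro-differential equations, Potential Anal. 55 (2021), 443--475.

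\bibitem{FS} C. Fefferman and E. M. Stein, Some maximal inequalities, Amer. J. Math. 93
(1971), 107--115.

\bibitem{GGK} M. Gerencs\'er, I. Gy\"ongy and N. V. Krylov, On the solvability of
degenerate stochastic partial differential equations in Sobolev spaces, Stoch. Partial
Differ. Equ. Anal. Comput. 3 (2015), 52--83.

\bibitem{GG} F. Germ and I. Gy\"ongy, On partially observed jump diffusions III.
Regularity of the filtering density, arXiv:2211.07239.

\bibitem{G} I. Gy\"ongy, On stochastic equations with respect to semimartingales III,
Stochastics 7 (1982), 231--254.

\bibitem{GK} I. Gy\"ongy and N. V. Krylov, On the rate of convergence of splitting-up
approximations for SPDEs, Progr. Probab. 56, Birkh\"auser, 2003, 301--321.

\bibitem{GW} I. Gy\"ongy and S. Wu, On $L_p$-solvability of stochastic
integro-differential equations, arXiv:1907.04876 (July 2019); published in Stoch.
Partial Differ. Equ. Anal. Comput. 9 (2021).

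\bibitem{GW2} I. Gy\"ongy and S. Wu, It\^o's formula for jump processes in $L_p$-spaces,
Stochastic Process. Appl. 131 (2021); arXiv:1904.12898.

\bibitem{HNVW} T. Hyt\"onen, J. van Neerven, M. Veraar and L. Weis, Analysis in Banach
Spaces, Vol. I, Springer, 2016.

\bibitem{KR} N. V. Krylov and B. L. Rozovskii, Characteristics of degenerating
second-order parabolic It\^o equations, J. Soviet Math. 32 (1986), 336--348.

\bibitem{LM} J.-M. Leahy and R. Mikulevi\v cius, On degenerate linear stochastic
evolution equations driven by jump processes, Stochastic Process. Appl. 125 (2015);
arXiv:1406.4541.

\bibitem{St} E. M. Stein, The characterization of functions arising as potentials,
Bull. Amer. Math. Soc. 67 (1961), 102--104.

\end{thebibliography}

\end{document}
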